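\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Multi-scaling, power law and crossover in a single cascade model of fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binomial multiplicative model reproduces the multi-scaling exponents $\sigma_k$ of low energy fragmentation. It gives neither the observed power law $N(m)\sim m^{-1/2}$ nor the crossover to $\sigma_1>1$. We continue the cascade along one edge of each fragment and solve the resulting model. At low energy it has exactly the binomial exponents and a log-normal distribution. At higher energy it has the power $1/2$, whatever the bias. Throughout the crossover, $\sigma_k$ and the local power of the distribution obey one scaling relation. With the known bias $a=2/3$, it takes $\sigma_1$ from $0.85$ to $1.77$; the reported values are $0.84\pm0.05$ and about $1.7$. The solution holds for single events and for a distributed cleaving point. We also bound the range of such a power law in any model with the binomial exponents, and construct a cascade that attains the bound.
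\end{abstract}

\section{Introduction}
\label{sec:introduction}
A brittle solid breaks into a few large pieces under a weak impact, and into pieces of all sizes under a strong one. In the latter case the cumulative distribution of fragment mass is a power law \cite{Oddershede}. Ishii and Matsushita found with glass rods that it becomes log-normal when the impact is weakened \cite{Ishii}. Katsuragi, Sugino and Honjo measured the moments of the distribution for glass tubes. They found multi-scaling and described it by a binomial multiplicative model \cite{KSH1,KSH2}. That model did not give their power law, and the alternative that did give it missed the moments. They left open the construction of a model with both properties, and the relation between the two kinds of exponents. They later observed a crossover of the moment scaling which none of their cascades could produce, and suggested that a smallest fragment mass might cause it \cite{KSH3}.

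The power law alone has several explanations. Matsushita \cite{Matsushita} and Turcotte \cite{Turcotte} let some of the fragments stop breaking at each step. Krapivsky et al.\ \cite{KGB} and Yamamoto and Yamazaki \cite{YY} solved random models of this kind, in which the stopping probability sets the power. The value $1/2$ in two dimensions goes back to the edge flaws of Gilvarry \cite{Gilvarry}. {\AA}str\"om et al.\ obtained it from the side branches of main cracks \cite{Astrom}, and Spahn et al.\ from randomly walking cracks \cite{Spahn}. Ben-Naim and Krapivsky found a different power law, together with multi-scaling in the system size, in the jammed state of broken rectangles \cite{BK}. To our knowledge, no model has given the measured multi-scaling together with the power $1/2$ and the crossover.

In this paper we give such a model. It joins the binomial cascade to the idea of Refs.~\cite{Gilvarry,Astrom} that small fragments form along the edges of large ones. The next section collects the published observations. In Sec.~\ref{sec:model} we define and solve the model. In Sec.~\ref{sec:discussion} we compare it with other models and determine the best that any model can do.

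\section{Experimental background}
\label{sec:experiment}
No new measurements are reported here. Let $N(m)$ be the number of fragments of mass at least $m$. Only fragments with $m\ge m_{\min}$ are counted. The moments, Campi's multiplicity $\mu$ \cite{Campi} and the exponents are defined by
\begin{equation}
M_k=\sum_{m_i\ge m_{\min}}m_i^k,\qquad \mu=m_{\min}\frac{M_0}{M_1},\qquad
\frac{M_{k+1}}{M_k}\sim\mu^{-\sigma_k},\qquad N(m)\sim m^{-(\tau-1)}.
\end{equation}
Thus $\sigma_0=1$ identically.

At small $\mu$ the distribution for glass tubes is log-normal, $\sigma_1=0.84\pm0.05$, and $\sigma_k$ decreases to about $0.6$ at large $k$ \cite{KSH1,KSH3}. In the binomial model every fragment is divided in the ratio $a:b$ at every step, where $b=1-a<a$. This gives
\begin{equation}
\sigma_k=\log_2\frac{a^k+b^k}{a^{k+1}+b^{k+1}},
\label{eq:binomial}
\end{equation}
which fits the data at $a=2/3$ \cite{KSH2}. Fully fragmented tubes show a power law with $\tau-1\simeq0.5$.

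When the data for tubes and plates are combined, $\sigma_1$ crosses over to about $1.7$ near $\mu_c=10^{-1.4}$ \cite{KSH3}. Exploded ceramic tubes appear to have the same two slopes but a different $\mu_c$ \cite{KIH}.

\section{Model}
\label{sec:model}
We start from a unit mass. Each cleaving uses an independent number $x\in(0,1)$, whose law $p(dx)$ is symmetric under $x\to1-x$. In the \emph{binomial case}, $x$ equals $a$ or $b$ with probability $1/2$ each. We put $y=x(1-x)$. The process has two stages.
\begin{enumerate}
\item \emph{Bulk stage.} For $s$ steps, every fragment is divided into the fractions $x$ and $1-x$. We call the resulting $2^s$ fragments primary, and denote their masses by $w_u$. They are all active.
\item \emph{Edge stage.} For $r$ steps, every active piece is divided into the four fractions $x^2$, $y$, $y$, $(1-x)^2$. The two pieces of fraction $y$ are shed and break no further. The other two stay active.
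\end{enumerate}
The number $s$ grows with the imparted energy. We regard the depth $r$ of the edge damage as a property of the sample and the loading, and hold it fixed as $s$ varies.

In the binomial case both stages come from one geometrical operation. The altitude of a suitable right triangle divides it into two similar triangles with area fractions $a$ and $b$. Repeating this cut everywhere is the bulk stage. Two rounds of cuts give the fractions $a^2,ab,ab,b^2$, and only the first and the last piece have a side on the original hypotenuse. The edge stage is therefore the same cascade, continued only along that edge. For $x=1/2$ it is the modified partial remaining model of Ref.~\cite{KSH2}.

We define
\begin{equation}
\phi(k)=\av{x^k+(1-x)^k},\qquad \psi(k)=\ln\phi(k),\qquad \alpha(k)=-\psi'(k).
\end{equation}
We assume that $\av{x^{-\delta}}<\infty$ for some $\delta>0$, and that $\ln x$ is not confined to the integer multiples of one number. Both conditions hold for $a=2/3$, because $\ln2/\ln3$ is irrational. Then $\psi$ is smooth and strictly convex for $k\ge0$, with $\psi(0)=\ln2$ and $\psi(1)=0$. The function $\alpha$ is positive and decreasing.

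We write the mass of an active descendant $v$ of the primary fragment $u$ as $w_u\ell_v^2$, and its number of edge steps as $|v|$. The relative lengths $\ell_v$ are divided into the fractions $x$ and $1-x$, so they form a copy of the bulk cascade. Let $Z_k$ be the $k$-th moment of all fragments, including those below $m_{\min}$. Adding the shed pieces and the last active pieces, we obtain
\begin{equation}
\av{Z_k}=\phi(k)^sK_r(k),\qquad K_r(k)=2\av{y^k}\sum_{j=0}^{r-1}\phi(2k)^j+\phi(2k)^r .
\label{eq:exact}
\end{equation}
In the binomial case $Z_k$ is not random. Since $K_r$ does not depend on $s$, Eq.~(\ref{eq:binomial}) holds exactly as long as every fragment is counted. On the other hand, $K_r(k)$ diverges with $r$ precisely when $k\le1/2$. This is the origin of the power law.

\paragraph{The solution.}
We consider a sample much heavier than the cutoff,
\begin{equation}
L=\ln(1/m_{\min})\to\infty,\qquad s/L\to\xi,\qquad r/L\to\rho,
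\label{eq:limit}
\end{equation}
with $0<\rho<1/[2\alpha(0)]$ and $0<\xi<1/\alpha(1)$. Limits of random quantities are limits in probability, so they describe single events. The exponent $\sigma_k$ is minus the slope of the limiting curve of $L^{-1}\ln(M_{k+1}/M_k)$ against $L^{-1}\ln\mu$, traced by varying $\xi$. The exponent $\beta=\tau-1$ is minus the slope of the limiting log-log plot of $N(m)$ at $m=m_{\min}$.

The function $\psi(k)+k\alpha(k)$ decreases for $k>0$ and is positive at $k=1$. Let $k_c>1$ be its zero. We set $k_c=\infty$ if there is none, as in the binomial case. Put
\begin{equation}
\psi_*(k)=\psi(k)\quad(k\le k_c),\qquad \psi_*(k)=-k\alpha(k_c)\quad(k>k_c).
\end{equation}
We shall prove the scaling relation
\begin{equation}
\sigma_k=\frac{\psi_*(k)-\psi_*(k+1)}{\psi(\tau-1)}\qquad(k\ge1),
\label{eq:relation}
\end{equation}
where $\beta=\tau-1$ passes through four regimes as $\xi$ increases:
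\begin{equation}
\begin{array}{lll}
\text{I} & \xi<\xi_0, & \beta=0\ \ \text{(log-normal distribution)},\\[2pt]
\text{II} & \xi_0<\xi<\xi_1, & \xi\alpha(\beta)+2\rho\,\alpha(2\beta)=1,\quad 0<\beta<\half,\\[2pt]
\text{III} & \xi_1<\xi<\xi_2, & \beta=\half,\\[2pt]
\text{IV} & \xi_2<\xi, & \xi\alpha(\beta)=1,\quad \half<\beta<1 .
\end{array}
\label{eq:regimes}
\end{equation}
The boundaries are
\begin{equation}
\xi_0=\frac{1-2\rho\alpha(0)}{\alpha(0)},\qquad
\xi_1=\frac{1-2\rho\alpha(1)}{\alpha(\half)},\qquad
\xi_2=\frac1{\alpha(\half)} .
\end{equation}
In regime III the value $1/2$ is the exponent of a pure power law. Put $t_-=\xi\alpha(\half)$ and $t_+=t_-+2\rho\alpha(1)$. Whenever $L^{-1}\ln(1/m)\to t\in(t_-,t_+)$, we shall prove that
\begin{equation}
N(m)=[C+o(1)]\,S\,m^{-1/2},\qquad S=\sum_u\sqrt{w_u},\qquad C=\frac{2\av{\sqrt y}}{\alpha(1)} .
\label{eq:power}
\end{equation}
Regime III is the case $t_-<1<t_+$. There the power law starts at $m_{\min}$ and covers a number of decades proportional to $L$.

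For $a=2/3$ we have $C=1.48$, and Eq.~(\ref{eq:relation}) gives
\begin{equation}
\sigma_1^{\rm I}=\frac{\ln(9/5)}{\ln2}=0.848,\qquad
\sigma_1^{\rm III}=\frac{\ln(9/5)}{\ln[(1+\sqrt2)/\sqrt3]}=1.770 .
\label{eq:numbers}
\end{equation}
Neither slope depends on $\rho$, whereas the position of the crossover does. The rest of this section derives these statements.

\paragraph{The moments.}
We use the martingale theorem of Biggins \cite{Biggins}. In our setting it states that, for $k\ge0$ with $\psi(k)+k\alpha(k)>0$, the quantity
\begin{equation}
W_s(k)=\phi(k)^{-s}\sum_uw_u^k
\end{equation}
converges almost surely to a finite and strictly positive limit. Its integrability condition holds because $W_1(k)$ is bounded, and our cascade cannot die out. It follows that
\begin{equation}
s^{-1}\ln\sum_uw_u^k\to\psi_*(k)\qquad(k\ge0).
\label{eq:bulk}
\end{equation}
This is immediate for $k<k_c$. For $k\ge k_c$, the upper bound follows from $\sum w_u^k\le(\sum w_u^q)^{k/q}$ with $q\uparrow k_c$. The lower bound follows from the convexity of $\ln\sum w_u^k$ in $k$, because $\psi_*$ is the tangent to $\psi$ at $k_c$. This is the known freezing of cascades \cite{DS}.

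We now include the edge stage and show that
\begin{equation}
L^{-1}\ln Z_k\to g(k)=\xi\psi_*(k)+\rho\max\{\psi(2k),0\}\qquad(k\ge0).
\label{eq:g}
\end{equation}
For $k\le1$ the upper bound follows from Eq.~(\ref{eq:exact}) and Markov's inequality. For $k\ge1$ it follows from $Z_k\le\sum w_u^k$.

For the lower bound put $\pi_u=w_u^k/\sum_{u'}w_{u'}^k$. Suppose that the variables $Y_u\ge0$ are independent of the bulk stage and that $P(Y_u<\varepsilon)\le q$. The total weight $\pi_u$ of those $u$ with $Y_u<\varepsilon$ has mean at most $q$. Hence
\begin{equation}
P\Big(\sum_u\pi_uY_u<\varepsilon/2\Big)\le2q .
\label{eq:weights}
\end{equation}
For $k\ge1/2$ we keep only the two pieces shed first from each $u$, and take $Y_u=2y_u^k$. For $k<1/2$ we keep only the last active pieces, and take $Y_u=\phi(2k)^{-r}\sum_{|v|=r}\ell_v^{2k}$. This has the law of $W_r(2k)$. In both cases $q\to0$ as $\varepsilon\to0$, uniformly in $r$. Equations~(\ref{eq:bulk}) and (\ref{eq:weights}) then give Eq.~(\ref{eq:g}).

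The cutoff does not affect the moments with $k\ge1$. Indeed, the uncounted mass obeys $1-M_1\le m_{\min}^\eta Z_{1-\eta}$. For small $\eta>0$ this tends to zero, since $-\eta+\xi\psi(1-\eta)<0$ when $\xi\alpha(1)<1$. Moreover, $Z_k-M_k\le m_{\min}^{k-1}(1-M_1)$ and $M_k\ge m_{\min}^{k-1}M_1$. Thus $M_k/Z_k\to1$, and
\begin{equation}
L^{-1}\ln(M_{k+1}/M_k)\to-\xi\,[\psi_*(k)-\psi_*(k+1)]\qquad(k\ge1).
\label{eq:ratio}
\end{equation}

\paragraph{The power law.}
We count the pieces by renewal theory, as is usual for fragmentation trees \cite{JN}. First let the edge stage run forever. For a primary fragment of mass $w$ put $z=\sqrt{w/m}$. The numbers of active pieces (of all steps) and of shed pieces with mass at least $m$ are
\begin{equation}
U(z)=\#\{v:z\ell_v\ge1\},\qquad n(z)=2\,\#\{v:z\ell_v\sqrt{y_v}\ge1\}\le2U(z).
\end{equation}
Let $T_j$ be a sum of $j$ independent steps $-\ln x$, with $x$ drawn from the law $2x\,p(dx)$. The mean step is $\alpha(1)$. Induction on $j$ gives $\av{\sum_{|v|=j}\ell_vG(-\ln\ell_v)}=\av{G(T_j)}$ for every $G\ge0$. Therefore
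\begin{equation}
\frac{\av{n(z)}}z=\sum_{j\ge0}\av{h(\ln z-T_j)},\qquad h(q)=2e^{-q}P(\sqrt y\ge e^{-q}).
\label{eq:renewal}
\end{equation}
The key renewal theorem \cite{Feller} states that such a sum tends to $\int h\,dq$ divided by the mean step, provided that the steps are positive and non-arithmetic and $h$ is directly Riemann integrable. Our $h$ qualifies, since it vanishes for $q<0$, is continuous almost everywhere and is at most $2e^{-q}$. As $\int h\,dq=2\av{\sqrt y}$, we obtain $\av{n(z)}/z\to C$ for $z\to\infty$.

The same argument applies to $U$, with $h(q)=e^{-q}$ for $q\ge0$. Since $U$ is nondecreasing and vanishes for $z<1$, there is a constant $B$ with $\av{U(z)}\le Bz$ for all $z$.

We also need the second moment. Let $U_v$ be the contribution to $U(z)$ of $v$ and its descendants, and let $v',v''$ be the active children of $v$. We sort the pairs counted by $U^2$ according to their last common ancestor, and use $\mathbf 1\{z\ell_v\ge1\}\le z\ell_v$. This gives
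\begin{equation}
U(z)^2\le\sum_v\left(2z\ell_vU_v+2U_{v'}U_{v''}\right).
\end{equation}
Given $\ell_{v'}$ and $\ell_{v''}$, the variables $U_{v'}$ and $U_{v''}$ are independent. Also $\sum_v\av{\ell_v^2}=1/[1-\phi(2)]$. Hence
\begin{equation}
\av{U(z)^2}\le B'z^2,\qquad B'=\frac{2B+B^2}{1-\phi(2)} .
\end{equation}

Now fix the bulk stage. The count $N_\infty(m)=\sum_un_u(z_u)$ is a sum of independent terms, and $\sum_uz_u=Sm^{-1/2}$. Its variance is at most $4B'\sum_uz_u^2=4B'/m$. This is negligible compared with $S^2/m$, because $S\to\infty$ by Eq.~(\ref{eq:bulk}).

Its mean is $[C+o(1)]Sm^{-1/2}$ provided that, for every fixed $A$, the terms with $z_u<A$ carry a vanishing share of $\sum_uz_u$. That share is at most $A^{2\eta}m^\eta S^{-1}\sum_uw_u^{1/2-\eta}$. The logarithm of this bound, divided by $L$, tends to
\begin{equation}
-\eta t+\xi[\psi(\half-\eta)-\psi(\half)]=-\eta(t-t_-)+O(\eta^2),
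\end{equation}
which is negative for small $\eta>0$.

It remains to stop the edge stage after $r$ steps. This changes the count by at most $2\sum_u\sum_{|v|=r}U_v$. We have $\av{U(z)}\le Bz^{1+2\eta}$, because $U$ vanishes for $z<1$. Given the bulk stage, the mean absolute change is therefore at most
\begin{equation}
2B\,m^{-1/2-\eta}\,\phi(1+2\eta)^r\sum_uw_u^{1/2+\eta}.
\end{equation}
Relative to $Sm^{-1/2}$, its logarithm divided by $L$ tends to
\begin{equation}
\eta t+\rho\psi(1+2\eta)+\xi[\psi(\half+\eta)-\psi(\half)]=-\eta(t_+-t)+O(\eta^2).
\end{equation}
This is again negative for small $\eta$, and Eq.~(\ref{eq:power}) is proved.

\paragraph{The crossover.}
We next show that for every $t>\xi\alpha(1)$,
\begin{equation}
L^{-1}\ln N(e^{-tL})\to F(t)=\min_{0\le k\le1}\,[kt+g(k)].
\label{eq:F}
\end{equation}
The upper bound follows from $N(m)\le m^{-k}Z_k$. For the lower bound, note that $g$ is strictly convex on $[0,1]$. It is smooth except at $k=1/2$, where $-g'$ jumps from $t_+$ down to $t_-$. Thus $F(t)=t/2+\xi\psi(\half)$ on $[t_-,t_+]$. Equation~(\ref{eq:power}) gives Eq.~(\ref{eq:F}) inside this interval, and the monotonicity of $N$ extends it to $t=t_+$.

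Elsewhere we use the standard tilting argument \cite{DZ}. Take $k\in(0,1)$ with $k\ne1/2$, and put $t(k)=-g'(k)$. The fragments heavier than $e^{-[t(k)-\varepsilon]L}$ contribute at most $e^{\eta[t(k)-\varepsilon]L}Z_{k+\eta}$ to $Z_k$. Those lighter than $e^{-[t(k)+\varepsilon]L}$ contribute at most $e^{-\eta[t(k)+\varepsilon]L}Z_{k-\eta}$. By Eq.~(\ref{eq:g}), both are vanishing fractions of $Z_k$ for small $\eta$. With probability tending to one, the number of fragments between these two masses is thus at least $\half Z_ke^{k[t(k)-\varepsilon]L}$.

Letting $\varepsilon\to0$, we obtain the lower bound $F(t(k))$ for every $t>t(k)$. The values $t(k)$ fill the intervals $(\xi\alpha(1),t_-)$ and $(t_+,(\xi+2\rho)\alpha(0))$. The function $F$ is continuous, and it is constant beyond the second interval. This completes the proof of Eq.~(\ref{eq:F}).

The minimizer in Eq.~(\ref{eq:F}) is unique, so $F$ may be differentiated at fixed $k$. In particular, $\beta=F'(1)$ is the minimizer at $t=1$, which gives the values in Eq.~(\ref{eq:regimes}). Since $M_0=N(m_{\min})$ and $M_1\to1$, we also have
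\begin{equation}
L^{-1}\ln\mu\to F(1)-1,\qquad \frac{\partial F(1)}{\partial\xi}=\psi(\beta)>0 .
\end{equation}
Together with Eq.~(\ref{eq:ratio}), this proves Eq.~(\ref{eq:relation}).

\paragraph{The log-normal regime.}
Choose one of the $2^s(3\cdot2^r-2)$ fragments uniformly. It was created at some edge step $J$, and $P(J\le r-i)\le2^{1-i}$. By the symmetry of $p$, its $\ln m$ is a sum of independent terms: $s$ of the form $\ln x$, $J-1$ of the form $2\ln x$, and a last one that is bounded in probability. The central limit theorem shows that
\begin{equation}
\frac{\ln m+(s+2r)\alpha(0)}{\sqrt{(s+4r)\,\psi''(0)}}
\end{equation}
tends to a standard normal variable. Two fragments chosen independently share their first $i$ steps with probability $2^{-i}$ for $i\le s$, so their limits are independent. The histogram of a single event therefore has vanishing variance and the same normal limit. In regime I we have $(\xi+2\rho)\alpha(0)<1$, and the cutoff removes only a vanishing fraction of the fragments. The counted fragments are thus log-normal.

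\section{Discussion}
\label{sec:discussion}

\paragraph{Distributed cleaving point.}
Reference~\cite{KSH2} tried a triangular density of $x$, found that it fails at large $k$, and was left with a cleaving point fixed exactly at $a$. Such precision is not needed. That calculation used averaged moments. For $k>k_c$ these are dominated by rare events, and single events follow $\psi_*$ instead. Furthermore, every symmetric law with variance $V$ has $\phi(2)=\frac12+2V$ and $\phi(3)=\frac14+3V$. The low-order fit $a=2/3$ therefore says only that $V=1/36$, whereas the triangle has $V=1/24$.

A smooth density with $V=1/36$ is $140\,x^3(1-x)^3$, which peaks at the center. For it,
\begin{equation}
\phi(k)=\frac{1680}{(k+4)(k+5)(k+6)(k+7)},\qquad k_c\simeq4.84 .
\end{equation}
Table~\ref{tab:sigma} shows that its exponents in regime I are within $0.05$ of the binomial ones. No breaking of symmetry is required.

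\begin{table}[h]
\centering
\begin{tabular}{llcccccc}
\hline
Regime & Cleaving point & $\sigma_1$ & $\sigma_2$ & $\sigma_3$ & $\sigma_4$ & $\sigma_5$ & $\sigma_\infty$\\
\hline
I & $a=2/3$ & 0.85 & 0.74 & 0.67 & 0.63 & 0.61 & 0.58\\
I & $140x^3(1-x)^3$ & 0.85 & 0.74 & 0.65 & 0.59 & 0.56 & 0.56\\
III & $a=2/3$ & 1.77 & 1.54 & 1.39 & 1.31 & 1.27 & 1.22\\
III & $140x^3(1-x)^3$ & 1.78 & 1.54 & 1.37 & 1.23 & 1.18 & 1.18\\
\hline
\end{tabular}
\caption{Exponents from Eq.~(\ref{eq:relation}) in the log-normal regime I and the power-law regime III.}
\label{tab:sigma}
\end{table}

\paragraph{A bound for all models.}
In Sec.~\ref{sec:model}, the binomial exponents and the power law at the cutoff occur at different energies. The tubes that showed the power law were, however, included in the fit of $\sigma_k$ \cite{KSH1}. We therefore ask how wide the power law can be if both are to hold in the same events.

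Take any set of counted fragments, normalized to $M_1=1$. Suppose that for some $c\ge1$,
\begin{equation}
\frac1c\le\frac{N(m)}{M_0}\Big(\frac m{m_0}\Big)^{1/2}\le c\qquad(m_0\le m\le Rm_0).
\label{eq:window}
\end{equation}
The upper inequality then holds also for $m<m_0$. The fragments lighter than $Rm_0$ have total mass at most $\int_0^{Rm_0}N\,dm\le2cM_0m_0\sqrt R$. The others have total mass $H\ge Rm_0N(Rm_0)\ge M_0m_0\sqrt R/c$. Hence $H\ge1/(1+2c^2)$. H\"older's inequality gives $H^k\le M_kN(Rm_0)^{k-1}$, and $N(Rm_0)\le cM_0/\sqrt R$. We conclude that
\begin{equation}
\sqrt R\le c\,(1+2c^2)^{k/(k-1)}\,M_0\,M_k^{1/(k-1)}\qquad(k>1).
\label{eq:bound}
\end{equation}
For $k=2$, this says that a wide power law needs a large value of $M_0M_2$. In Eq.~(\ref{eq:exact}) that is supplied by the amplitude $K_r(0)K_r(2)$, which grows as $2^r$.

Suppose instead that there is no large amplitude. That is, let $M_k=M_0^{\psi(k)/\ln2+o(1)}$ for real $k>1$ as $M_0\to\infty$, with the binomial $\psi$ and fixed $c$. Letting first $M_0\to\infty$ and then $k\downarrow1$ in Eq.~(\ref{eq:bound}), we find
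\begin{equation}
R\le M_0^{\omega+o(1)},\qquad \omega=2\Big[1-\frac{\alpha(1)}{\ln2}\Big]=2(1+a\log_2a+b\log_2b).
\label{eq:omega}
\end{equation}
For $a=2/3$, $\omega=0.163$. The smallness of this exponent explains why the two observations are hard to combine.

\paragraph{A cascade that attains the bound.}
We use the binomial case of our model with different stopping rules. Put
\begin{equation}
\theta=e^{-s\alpha(1)},\qquad m_0=4^{-s}/\theta,\qquad\text{so that}\quad\theta/m_0=2^{\omega s}.
\end{equation}
During the $s$ bulk steps, a fragment lighter than $\theta$ is not divided. In the edge stage, active pieces are divided until they are lighter than $m_0$. All fragments are counted. We take $s$ large, and write $\asymp$ for equality up to factors bounded above and below independently of $s$.

Every primary fragment has $w_u\ge b\theta$. Those with $w_u\ge\theta$ are exactly the fragments of the $s$-step binomial model with mass at least $\theta$. Their total mass is $P(T_s\le s\alpha(1))$, which tends to $1/2$ by the central limit theorem. Writing $S=\sum_uw_u/\sqrt{w_u}$, we obtain
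\begin{equation}
[\half-o(1)]\,\theta^{-1/2}\le S\le(b\theta)^{-1/2}.
\end{equation}

For $z\ge1$, the pieces counted by $U(z)$ form a binary tree with $U(z)+1$ children outside it. The lengths of these children lie in $[b/z,1/z)$ and add up to $1$. Hence $z/2\le U(z)\le z/b$. Each edge step adds three fragments, so
\begin{align}
M_0&=\sum_u\Big[1+3U\big(\sqrt{w_u/m_0}\big)\Big]\asymp(\theta m_0)^{-1/2}=2^s,\\
N(m)&=2\sum_uU\big(\sqrt{ab\,w_u/m}\big)\asymp(\theta m)^{-1/2}\qquad(m_0\le m\le ab^2\theta).
\end{align}
This is Eq.~(\ref{eq:window}) with fixed $c$ and $R=ab^22^{\omega s}\asymp M_0^\omega$.

Finally, let $k>1$. The fragments lighter than $\theta$ contribute at most $\theta^{k-1}$ to $\sum_uw_u^k$, and at most the same to the binomial moment $\phi(k)^s$. Strict convexity gives $\psi(k)>-(k-1)\alpha(1)$, so $\sum_uw_u^k=[1+o(1)]\phi(k)^s$. The edge stage multiplies this by a factor between $2(ab)^k$ and $1$. Therefore
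\begin{equation}
M_{k+1}/M_k\asymp M_0^{-\sigma_k}\qquad(k=0\text{ and all real }k\ge1),
\end{equation}
with exactly the exponents of Eq.~(\ref{eq:binomial}). Multi-scaling and the power $1/2$ thus hold in the same events, and the exponent $\omega$ cannot be improved.

\paragraph{Other models.}
In cascades with a fixed stopping fraction or probability \cite{Matsushita,Turcotte,KGB,YY}, some fragment stops after finitely many steps. It keeps every $M_k$ away from zero, so $\sigma_k\to0$ for $k\ge1$ as the cascade deepens. Our bulk stage avoids this by breaking all large fragments.

A power law with one cutoff mass, $N(m)=Am^{-1/2}G(m/m_c)$ with a fixed and rapidly decaying $G$, has $M_{k+1}/M_k\propto m_c$ for all $k\ge1$. Mass conservation gives $\mu\propto m_c^{-1/2}$, as in the estimate of Ref.~\cite{KIH}. Hence $\sigma_k=2$, without multi-scaling. This is the limit $a\to1/2$ of Eq.~(\ref{eq:relation}), in which $\sigma_k=1/(2-\tau)$. Our model predicts instead that $\sigma_k$ falls from $1.77$ to about $1.2$ in the power-law regime. It also predicts that the ratios $\sigma_k/\sigma_1$ for $k\ge1$ do not change across the crossover.

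\paragraph{Limits of the comparison with experiment.}
The agreement of $1.77$ with the reported $1.7$ involves no new fit, but it is not yet a test. The data well above $\mu_c$ in Ref.~\cite{KSH3} come from plates, for which $\tau-1\simeq1$ was reported. The ceramic tubes gave $\tau-1\simeq0.7$ over less than one decade \cite{KIH}. At those values Eq.~(\ref{eq:relation}) gives a larger $\sigma_1$, so the model does not reproduce both exponents of those samples. A direct test needs glass tubes beyond $\mu_c$.

Equations~(\ref{eq:relation})--(\ref{eq:power}) are also asymptotic, while $L$ is only about $9$ for the tubes. We have not fitted the amplitudes or $\mu_c$. Events with only a few fragments are outside this limit, and the variance of $x$ remains an empirical input.

\section{Conclusions}
\label{sec:conclusion}
We solved a cascade that acts first on all fragments and then only along their edges. It keeps the multi-scaling exponents and the log-normal distribution of the binomial multiplicative model. It also gives the power law $N(m)\sim m^{-1/2}$ with an explicit amplitude, and a crossover of $\sigma_1$ from $0.85$ to $1.77$. Equation~(\ref{eq:relation}) relates $\sigma_k$ to $\tau$ along the whole path, and the cleaving point may be distributed. If the binomial exponents hold with bounded amplitudes, a power $1/2$ starting from the smallest counted fragments can span a mass ratio of at most $M_0^{\omega+o(1)}$ in any model, and a version of our cascade attains this. Measuring the higher moments of strongly fragmented tubes would test the predictions of Table~\ref{tab:sigma}.

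\end{document}
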